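\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\sK}{\mathsf K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dvg}{div}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

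\begin{document}

\title{Strong Feller property and observability for semilinear SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Xiang proved that, for linear SPDEs, asymptotic regularization is equivalent to weak observability and to approximate null controllability. We extend this equivalence to semilinear equations whose nonlinearity has a uniformly continuous derivative. When the derivative is H\"older, we also remove the remainder: if the linearized equations are observable in time $\tau$ at a cost $\sK(\tau)$ with $\int_0\log\log\sK<\infty$, then the Markov family is strong Feller. Non-autonomous examples show that this integral condition is optimal and that the continuity assumption cannot be dropped. As applications, we obtain the strong Feller property for semilinear heat equations with spatially localized noise in every dimension, and exponential mixing in total variation for the 2D Navier--Stokes equation with slip boundary conditions, driven directly by localized white-in-time noise.
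\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

A linear SPDE with additive noise is strong Feller exactly when the system obtained by replacing the noise with a control is null controllable \cite[Theorem 7.2.1]{DPZ}; see also \cite{LXnote}. Semilinear versions usually treat the drift as a perturbation, for instance by Girsanov's theorem when the drift lies in the range of the noise \cite{MvN}. This does not apply to spatially localized noise. The drift then acts on the whole domain, and controls acting in a short time $\tau$ cost about $e^{C/\tau}$.

For degenerate noise, Hairer and Mattingly \cite{HM} introduced gradient estimates with a remainder,
\begin{equation}\label{eq:AR}
|\nabla P_T\varphi(x)|\le C\|\varphi\|_\infty+\alpha\|\nabla\varphi\|_\infty ,
\end{equation}
which lead to the asymptotic strong Feller property. Liu and Xiang \cite[Theorems 1.4 and 2.1]{LX} showed that, for linear equations, \eqref{eq:AR} with $\alpha<1$ is equivalent to weak observability and to $\alpha$-null controllability. For semilinear equations they proved one implication \cite[Theorem 3.1]{LX}: weak observability of the linearized equations gives \eqref{eq:AR} with a strictly larger $\alpha$. That result needs an analytic semigroup, Hilbert--Schmidt noise and a bound on the second derivative of the nonlinearity.

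In related work, Liu, Xiang and Zhang proved mixing under localized noise for the 1D Allen--Cahn equation \cite{LXZ1}, and for a Navier--Stokes system which the noise reaches through an auxiliary heat equation \cite{LXZ2}. Liu and Lu \cite{LL} derived Wasserstein spectral gaps from the density of the range of the Malliavin derivative. These mixing results do not assert the strong Feller property.

We address two questions left by \cite{LX}. Is there an equivalence for nonlinear equations? Can one take $\alpha=0$?

\subsection{SPDE setting and PDE control}

Let $U$ and $V\hookrightarrow H\hookrightarrow H_-$ be separable Hilbert spaces, and write $\|\cdot\|$ for the norm of $H$. The choice $V=H=H_-$ is allowed. On $[0,T]$ we consider mild solutions of
\begin{equation}\label{eq:spde}
dX=\big(A(t)X+F(t,X)+G(t)\big)dt+\sigma B(t)dW_t .
\end{equation}
Here $W$ is a cylindrical Wiener process on $U$, the force $G\in L^2(0,T;H)$ is deterministic, and $\sigma\in(0,1]$. All coefficients are strongly measurable, and we make the following assumptions for some $M\ge1$.

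\begin{itemize}
\item[(H1)] $A(t)$ generates a strongly continuous evolution family $S(t,s)$ on $H$, which extends consistently to $H_-$. For some $\gamma_1\ge0$ and $0\le\gamma_2<1/2$ with $\gamma_1+\gamma_2<1$,
\[
\|S(t,s)\|_{\cL(H_-;H)}\le M(t-s)^{-\gamma_1},\qquad \|S(t,s)\|_{\cL(H;V)}\le M(t-s)^{-\gamma_2}.
\]
\item[(H2)] $B(t)\in\cL(U;H_-)$ and $\sup_t\int_0^t\|S(t,s)B(s)\|^2_{\cL_2(U;V)}ds\le M$. The stochastic convolution has a version in $L^2(\Omega;C([0,T];H))$.
\item[(H3)] $F(t,\cdot)\colon H\to H_-$ is G\^ateaux differentiable, with $\|F(t,0)\|_{H_-}+\|\nabla F(t,x)\|_{\cL(H;H_-)}\le M$. For some concave nondecreasing $\varpi$ with $\varpi(0+)=0$,
\begin{equation}\label{eq:mod}
\|(\nabla F(t,x+w)-\nabla F(t,x))v\|_{H_-}\le\varpi(\|w\|_V)\|v\|_V,\qquad x\in H,\ v,w\in V.
\end{equation}
\end{itemize}
Enlarging $\varpi$, we assume $\varpi(r)\ge r$. We say that $\nabla F$ is \emph{H\"older} if $\varpi(r)\le Mr^\beta$ on $[0,1]$ for some $\beta\in(0,1]$. The linear setting of \cite{LX} is the case $V=H=H_-$, $F=0$. Its semilinear setting is contained in the case $H_-=H$, $\varpi(r)=Cr$.

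Let $P^{G,\sigma}_{s,t}$ be the Markov family of \eqref{eq:spde}, and let $P_{s,t}=P^{0,1}_{s,t}$.

\begin{definition}\label{def:reg}
Equation \eqref{eq:spde} is \emph{uniformly $\alpha$-asymptotically regular} on $[s,t]$ with constant $K$ if, for all $G$, $\sigma$ and all bounded Lipschitz $\varphi\colon H\to\R$,
\[
\Lip(P^{G,\sigma}_{s,t}\varphi)\le K\sigma^{-1}\|\varphi\|_\infty+\alpha\Lip(\varphi).
\]
\end{definition}

For $F=0$, translation and scaling reduce all $G$ and $\sigma$ to $G=0$, $\sigma=1$. We then recover the notion used in \cite{LX}.

Given a path $\xi\in C([s,t];H)$, the linearized control system is
\begin{equation}\label{eq:lin}
\dot Y=A(\tau)Y+\nabla F(\tau,\xi_\tau)Y+B(\tau)h(\tau),\qquad Y_s=y,\qquad h\in L^2(s,t;U).
\end{equation}
Write its final state as $Y_t=\cU_\xi y+\cA_\xi h$. Thus $\cA_\xi^*z$ is the observation through $B^*$ of the adjoint solution with terminal value $z$.

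\begin{definition}
System \eqref{eq:lin} is \emph{$\alpha$-weakly observable} with constant $K$ if
\[
\|\cU_\xi^*z\|\le K\|\cA_\xi^*z\|_{L^2(s,t;U)}+\alpha\|z\|,\qquad z\in H.
\]
It is \emph{$\alpha$-null controllable} with constant $K$ if every $y\in H$ admits a control with $\|h\|_{L^2}\le K\|y\|$ and $\|Y_t\|\le\alpha\|y\|$. For $\alpha=0$ we simply say \emph{observable} and \emph{null controllable}.
\end{definition}

\subsection{Main results}

The first theorem extends the equivalence of \cite{LX} to semilinear equations.

\begin{theorem}\label{thm:equiv}
Assume {\rm(H1)--(H3)}. For $0\le s<t\le T$ and $\alpha_*\ge0$, the following are equivalent.
\begin{itemize}
\item[(i)] For each $\alpha>\alpha_*$, equation \eqref{eq:spde} is uniformly $\alpha$-asymptotically regular on $[s,t]$.
\item[(ii)] For each $\alpha>\alpha_*$, system \eqref{eq:lin} is $\alpha$-weakly observable with a constant independent of $\xi$.
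\item[(iii)] For each $\alpha>\alpha_*$, system \eqref{eq:lin} is $\alpha$-null controllable with a constant independent of $\xi$.
\end{itemize}
\end{theorem}

The implication (ii)$\Rightarrow$(i) contains \cite[Theorem 3.1]{LX}. It requires no second derivative, no analyticity and no Hilbert--Schmidt assumption on $B$. The second theorem removes the remainder.

\begin{theorem}\label{thm:SF}
Assume {\rm(H1)--(H3)} and that $\nabla F$ is H\"older.

{\rm(a)} Let $p\ge0$, and let $\sK\colon(0,T]\to[e,\infty)$ be nonincreasing with
\begin{equation}\label{eq:loglog}
\int_0^T\log\log\sK(\tau)\,d\tau<\infty .
\end{equation}
Suppose that, for all $s<t$, all $\xi\in C([s,t];H)$, all $\eps\in(0,1]$ and all $z\in H$,
\begin{equation}\label{eq:poly}
\|\cU_\xi^*z\|\le\sK(t-s)\,\eps^{-p}\|\cA_\xi^*z\|_{L^2(s,t;U)}+\eps\|z\| .
\end{equation}
Then $\Lip(P^{G,\sigma}_{s,t}\varphi)\le C_{t-s}\,\sigma^{-1}\|\varphi\|_\infty$ for all $s<t$, all $G,\sigma$ and all bounded Borel $\varphi$. In particular, $P_{s,t}$ is strong Feller.

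{\rm(b)} Let $k>0$. The following are equivalent, where each is required for some $C>0$, uniformly in $s<t$ and in $G,\sigma,\xi$.
\begin{itemize}
\item[(i)] $\Lip(P^{G,\sigma}_{s,t}\varphi)\le\sigma^{-1}\exp(C(t-s)^{-k})\|\varphi\|_\infty$ for all bounded Borel $\varphi$.
\item[(ii)] System \eqref{eq:lin} is observable with constant $\exp(C(t-s)^{-k})$.
\item[(iii)] System \eqref{eq:lin} is null controllable with constant $\exp(C(t-s)^{-k})$.
\item[(iv)] Inequality \eqref{eq:poly} holds with $\sK(\tau)=\exp(C\tau^{-k})$ and some $p\ge0$.
\end{itemize}
\end{theorem}

A local version, suited to nonlinearities that are not globally Lipschitz, is Theorem~\ref{thm:local}. One would like to say, as in the linear theory, that null controllability implies the strong Feller property with no condition on the cost. One would also like to assume only that $\nabla F$ is bounded. Both statements are false.

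\begin{theorem}\label{thm:sharp}
{\rm(a)} Let $\sK\colon(0,1]\to[e,\infty)$ be any nonincreasing function with $\int_0^1\log\log\sK=\infty$. There is an equation on $[0,1]$ satisfying {\rm(H1)--(H3)}, with $V=H=H_-=\ell^2$ and $\varpi(r)=Cr$, that has the following properties. System \eqref{eq:lin} is null controllable with constant $C(t-s)^{-1/2}\sK(t-s)$ on every $[s,t]$ and along every path, but $P_{0,1}$ is not strong Feller.

{\rm(b)} There is an equation on $[0,3]$, with $H=\R^2$ and $F(t,\cdot)$ smooth, that satisfies all the assumptions except \eqref{eq:mod} and has the following properties. System \eqref{eq:lin} is null controllable on $[0,3]$ uniformly in $\xi$, but $P_{0,3}$ satisfies \eqref{eq:AR} for no $C$ and no $\alpha\le1$.
\end{theorem}

The factor $(t-s)^{-1/2}$ has no effect on \eqref{eq:loglog}, so that condition is optimal. Part (a) also shows that one cannot take $\alpha=\alpha_*$ in Theorem~\ref{thm:equiv}. Both examples are non-autonomous. We do not know whether \eqref{eq:loglog} is optimal among autonomous equations.

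\begin{remark}
The converse in Theorem~\ref{thm:equiv} needs some uniformity of the kind imposed in Definition~\ref{def:reg}. The system $dw=dW$, $du=\cos w\,dt$ satisfies H\"ormander's condition and is invariant under translations by $2\pi\Z\times\R$. It therefore satisfies \eqref{eq:AR} with $\alpha=0$. Along $\xi=0$, however, the component $u$ is conserved and unobserved.
\end{remark}

\noindent\textbf{Ideas of the proof.}
The control in \cite{LX} depends on the whole noise path, so its Malliavin derivative has to be estimated. We instead split the noise into a large part, on which we condition, and a small independent part, which we shift. The control is then deterministic. Conditioning on part of the noise is an old device, used for instance in the partial Malliavin calculus \cite{KS}. The converse combines a small-noise limit with the oscillating test functions of \cite{LX}.

To reach $\alpha=0$ we iterate the resulting estimate over infinitely many time intervals. This transfers to Markov semigroups the Lebeau--Robbiano iteration \cite{LR}, in the telescoping form of \cite{Miller,AEWZ}. Condition \eqref{eq:loglog} is the one in Levinson's log--log theorem, and we use it as Domar did \cite{Domar}.

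\subsection{Applications}

In both models the noise is white in time and supported in an arbitrary subdomain. Its coefficients decay at most polynomially.

\medskip\noindent\textit{Semilinear heat equations.}
In every dimension we prove $\Lip(P_t\varphi)\le e^{C/t}\|\varphi\|_\infty$ for $t\le1$ (Theorem~\ref{thm:heat}). This covers the parabolic Sine--Gordon equation, for which \cite{LX} obtains \eqref{eq:AR} in dimension three with finitely many forced modes.

\medskip\noindent\textit{The Navier--Stokes equation.}
Mixing under direct forcing by localized white noise is the problem that motivates \cite{LXZ2}, and it is left open there. With the boundary conditions of that paper, we prove the strong Feller property and exponential mixing in total variation (Theorem~\ref{thm:NS}). Unlike \cite{LXZ2}, we force infinitely many localized modes. No-slip conditions are not treated. That paper also mentions work in progress on related questions by Hern\'andez-Santamar\'ia, Le Balc'h and Peralta, which we have not seen.

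\subsection*{Organization of the paper}
Theorems~\ref{thm:equiv}, \ref{thm:SF} and \ref{thm:sharp} are proved in Sections~\ref{sec:equiv}, \ref{sec:SF} and \ref{sec:sharp}, respectively. Sections~\ref{sec:heat} and \ref{sec:NS} contain the applications.

\section{Equivalence for semilinear equations}\label{sec:equiv}

Fix $0\le s<t\le T$ and put $\cC=C([s,t];H)$. In this section, $C$ depends only on $T$ and the data in (H1)--(H3). In particular, it does not depend on $s$ and $t$. Set
\[
Z_\tau=\int_s^\tau S(\tau,\rho)B(\rho)dW_\rho,\qquad (Lh)_\tau=\int_s^\tau S(\tau,\rho)B(\rho)h(\rho)d\rho .
\]
Since $Lh=\E[Z\int_s^t\langle h,dW\rangle]$, assumption (H2) gives $Lh\in\cC$ and
\begin{equation}\label{eq:ZL}
\E\|Z\|_\cC+\sup_\tau\E\|Z_\tau\|_V\le C,\qquad \|Lh\|_\cC+\sup_\tau\|(Lh)_\tau\|_V\le C\|h\|_{L^2}.
\end{equation}
Splitting the time interval in two in (H1), we get
\begin{equation}\label{eq:SV}
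\|S(\tau,\rho)\|_{\cL(H_-;V)}\le C(\tau-\rho)^{-\gamma_1-\gamma_2}.
\end{equation}
For $x\in H$ and $g\in\cC$, let $\Phi(x,g)\in\cC$ be the solution of
\[
X_\tau=S(\tau,s)x+\int_s^\tau S(\tau,\rho)F(\rho,X_\rho)d\rho+g_\tau .
\]
It exists by Picard iteration. The singular Gronwall lemma \cite[Lemma 7.1.1]{Henry} gives
\begin{equation}\label{eq:Philip}
\|\Phi(x,g)-\Phi(x',g')\|_\cC\le C\big(\|x-x'\|+\|g-g'\|_\cC\big).
\end{equation}
The solution of \eqref{eq:spde} with $X_s=x$ is $X^x=\Phi(x,g^G+\sigma Z)$, where $g^G_\tau=\int_s^\tau S(\tau,\rho)G(\rho)d\rho$.

The following duality is known \cite{TWX,LX}.

\begin{lemma}\label{lem:dual}
For each $\xi$, system \eqref{eq:lin} is $\alpha$-weakly observable with constant $K$ if and only if it is $\alpha$-null controllable with constant $K$.
\end{lemma}

\begin{proof}
Controllability says that the image of the unit ball under $\cU_\xi$ lies in the weakly compact convex set $\{\cA_\xi h+w:\|h\|_{L^2}\le K,\ \|w\|\le\alpha\}$. By the Hahn--Banach theorem, this is equivalent to the inequality between the two support functions, which is weak observability.
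\end{proof}

The main estimate includes a cut-off, needed only for Theorem~\ref{thm:local}. For $R\in(0,\infty]$, put
\[
\chi(\xi)=\min\{1,(R+1-\|\xi\|_\cC)_+\},\qquad Q_{s,t}\varphi(x)=\E\big[\chi(X^x)\varphi(X^x_t)\big].
\]
When $R=\infty$, we have $\chi=1$ and $Q_{s,t}=P^{G,\sigma}_{s,t}$.

\begin{proposition}\label{prop:key}
Suppose that \eqref{eq:lin} is $\alpha$-null controllable with constant $K$ along every $\xi$ with $\|\xi\|_\cC\le R+2$. Then, for all $G$, all $0<r\le\sigma\le1$ and all bounded Lipschitz $\varphi$,
\begin{equation}\label{eq:key}
\Lip(Q_{s,t}\varphi)\le\frac{C(1+K)}{r}\|\varphi\|_\infty+\big(\alpha+C(1+K)\varpi(r)\big)\Lip(\varphi).
\end{equation}
\end{proposition}

\begin{proof}
\step{Step 1: Splitting the noise.}
Let $Z'$ be an independent copy of $Z$. Then $\sigma Z$ has the law of $\sqrt{\sigma^2-r^2}\,Z'+rZ$. Write $\Psi(X)=\chi(X)\varphi(X_t)$. Conditioning on $Z'$ shows that $Q_{s,t}\varphi$ is an average of functions
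\[
q(x)=\E\Psi\big(\Phi(x,g+rZ)\big),\qquad g\in\cC\text{ deterministic}.
\]
Each $q$ is continuous. It is therefore enough to bound $\limsup_{\delta\downarrow0}\delta^{-1}|q(x+\delta y)-q(x)|$ by the right side of \eqref{eq:key}, for all $g$, $x$ and $\|y\|=1$.

Put $\xi=\Phi(x,g)$, which is deterministic, and $X=\Phi(x,g+rZ)$. We have
\[
X_\tau-\xi_\tau=rZ_\tau+\int_s^\tau S(\tau,\rho)\big(F(\rho,X_\rho)-F(\rho,\xi_\rho)\big)d\rho .
\]
Hence \eqref{eq:ZL}--\eqref{eq:Philip} give
\begin{equation}\label{eq:close}
\E\|X-\xi\|_\cC+\sup_\tau\E\|X_\tau-\xi_\tau\|_V\le Cr .
\end{equation}

\step{Step 2: Shifting the small part.}
If $\|\xi\|_\cC\le R+2$, choose $h$ with $\|h\|_{L^2}\le K$ such that the solution of \eqref{eq:lin} satisfies $\|Y_t\|\le\alpha$. Otherwise take $h=0$. Set
\[
\widetilde X=\Phi(x+\delta y,\,g+rZ+\delta Lh),\qquad \Delta=\delta^{-1}(\widetilde X-X).
\]
The process $\widetilde X$ is obtained by shifting $W$ by $\delta r^{-1}\int_s^\cdot h$. The Cameron--Martin density of this shift is within $\delta\|h\|_{L^2}/r$ of $1$ in $L^1(\Omega)$. Hence
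\[
|q(x+\delta y)-\E\Psi(\widetilde X)|\le\delta Kr^{-1}\|\varphi\|_\infty .
\]
Moreover, $\|\Delta\|_\cC\le C(1+K)$ by \eqref{eq:Philip}, and $\chi$ is $1$-Lipschitz. It follows that
\begin{equation}\label{eq:quot}
\frac{|q(x+\delta y)-q(x)|}{\delta}\le\frac{C(1+K)}{r}\|\varphi\|_\infty+\Lip(\varphi)\,\E\big[\chi(X)\|\Delta_t\|\big].
\end{equation}
If $\|\xi\|_\cC>R+2$, then $\chi(X)\ne0$ forces $\|X-\xi\|_\cC\ge1$. By \eqref{eq:close}, the last expectation is then at most $C(1+K)r\le C(1+K)\varpi(r)$, and we are done.

\step{Step 3: The residual when $\|\xi\|_\cC\le R+2$.}
Let $\bar F_\rho=\int_0^1\nabla F(\rho,X_\rho+\theta\delta\Delta_\rho)d\theta$. Then
\[
\Delta_\tau=S(\tau,s)y+(Lh)_\tau+\int_s^\tau S(\tau,\rho)\bar F_\rho\Delta_\rho\,d\rho ,
\]
and $Y$ solves the same equation with $\nabla F(\rho,\xi_\rho)$ in place of $\bar F_\rho$. Both are bounded in $\cC$ by $C(1+K)$. So (H1), \eqref{eq:ZL} and \eqref{eq:SV} give
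\[
\|\Delta_\tau\|_V+\|Y_\tau\|_V\le C(1+K)(\tau-s)^{-\gamma_2}.
\]
Concavity makes $\varpi$ subadditive, with $\varpi(cr)\le c\varpi(r)$ for $c\ge1$. By \eqref{eq:mod}, Jensen's inequality and \eqref{eq:close},
\begin{align*}
e(\rho)&:=\E\big\|(\bar F_\rho-\nabla F(\rho,\xi_\rho))Y_\rho\big\|_{H_-}
\le\varpi\big(\E\|X_\rho-\xi_\rho\|_V+\delta\,\E\|\Delta_\rho\|_V\big)\|Y_\rho\|_V\\
&\le C(1+K)\varpi(r)(\rho-s)^{-\gamma_2}+C(1+K)^2\varpi(\delta)(\rho-s)^{-2\gamma_2}.
\end{align*}
Subtracting the two equations, we find that $a(\tau)=\E\|\Delta_\tau-Y_\tau\|$ satisfies
\[
a(\tau)\le C\int_s^\tau(\tau-\rho)^{-\gamma_1}\big(a(\rho)+e(\rho)\big)d\rho .
\]
Gronwall's lemma gives $a(t)\le C\int_s^t(t-\rho)^{-\gamma_1}e(\rho)d\rho$. Since $\gamma_1+\gamma_2<1$ and $2\gamma_2<1$,
\[
\limsup_{\delta\downarrow0}\E\|\Delta_t\|\le\alpha+C(1+K)\varpi(r).
\]
Inserting this in \eqref{eq:quot} proves the proposition.
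\end{proof}

\begin{proposition}\label{prop:conv}
Suppose that \eqref{eq:spde} is uniformly $\alpha$-asymptotically regular on $[s,t]$ with constant $K$. Then, for all $\xi\in\cC$, $z\in H$ and $\kappa>0$,
\[
\|\cU_\xi^*z\|\le e^{\kappa^2/2}\big(K\kappa^{-1}\|\cA_\xi^*z\|_{L^2}+\alpha\|z\|\big).
\]
\end{proposition}

\begin{proof}
\step{Step 1: Realizing the path.}
Put $x=\xi_s$. Then $\xi=\Phi(x,g)$ for some $g\in\cC$ with $g_s=0$. The functions
\[
g^n_\tau=n\int_s^\tau e^{-n(\tau-\rho)}S(\tau,\rho)g_\rho\,d\rho
\]
converge to $g$ in $\cC$. By Fubini's theorem, $g^n=g^G$ with $G=n(g-g^n)$. By \eqref{eq:Philip}, the estimate in Definition~\ref{def:reg} therefore also holds for $x'\mapsto\E\varphi(\Phi(x',g+\sigma Z)_t)$.

\step{Step 2: The small-noise limit.}
For $f\in\cC$, let $\Gamma$ solve $\Gamma_\tau=f_\tau+\int_s^\tau S(\tau,\rho)\nabla F(\rho,\xi_\rho)\Gamma_\rho d\rho$, and set $\mathcal Rf=\Gamma_t$. Then $\mathcal R\in\cL(\cC;H)$ and $\cA_\xi=\mathcal RL$. By dominated convergence,
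\[
\sigma^{-1}\big(F(\rho,\xi_\rho+\sigma\Gamma_\rho)-F(\rho,\xi_\rho)\big)\to\nabla F(\rho,\xi_\rho)\Gamma_\rho
\]
in $L^q(s,t;H_-)$ for every finite $q$, as $\sigma\to0$. Since $F$ is Lipschitz, Gronwall's lemma then yields, almost surely,
\[
\sigma^{-1}\big(\Phi(x+\sigma y,g+\sigma Z)_t-\xi_t\big)\longrightarrow\cU_\xi y+\mathcal RZ .
\]
The variable $\langle z,\mathcal RZ\rangle$ is a continuous linear functional of $Z$, hence a Wiener integral. Its covariance with $\int\langle h,dW\rangle$ is $\langle z,\cA_\xi h\rangle$. It is therefore centered Gaussian with variance $\|\cA_\xi^*z\|_{L^2}^2$.

\step{Step 3: Testing.}
For $\lambda>0$, take $\varphi(u)=\sin(\lambda\sigma^{-1}\langle z,u-\xi_t\rangle)$. Compare the initial points $x+\sigma y$ and $x$, and let $\sigma\to0$. This gives
\[
e^{-\lambda^2\|\cA_\xi^*z\|^2_{L^2}/2}\,\big|\sin(\lambda\langle z,\cU_\xi y\rangle)\big|\le(K+\alpha\lambda\|z\|)\|y\| .
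\]
Letting $y\to0$ along rays, we obtain
\[
\|\cU_\xi^*z\|\le e^{\lambda^2\|\cA_\xi^*z\|^2_{L^2}/2}\big(K\lambda^{-1}+\alpha\|z\|\big).
\]
Choose $\lambda=\kappa/\|\cA_\xi^*z\|_{L^2}$, or let $\lambda\to\infty$ if $\cA_\xi^*z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Lemma~\ref{lem:dual} gives (ii)$\Leftrightarrow$(iii). Let $\alpha_*<\alpha'<\alpha$. If (iii) holds, apply Proposition~\ref{prop:key} with $\alpha'$, $R=\infty$ and $r=\sigma r_0$, where $r_0\le1$ satisfies $C(1+K)\varpi(r_0)\le\alpha-\alpha'$. This gives (i). If (i) holds, apply Proposition~\ref{prop:conv} with $\alpha'$ and with $\kappa$ so small that $e^{\kappa^2/2}\alpha'\le\alpha$. This gives (ii).
\end{proof}

\section{Strong Feller for nonlinear equations}\label{sec:SF}

We prove a version of Theorem~\ref{thm:SF}(a) that asks for observability along bounded paths only.

\begin{theorem}\label{thm:local}
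Assume {\rm(H1)--(H3)}, that $\nabla F$ is H\"older, and that $\sK$ is as in Theorem~\ref{thm:SF}{\rm(a)}. Let $R\in(0,\infty]$. Suppose that \eqref{eq:poly} holds on every interval, along every path with $\sup_\tau\|\xi_\tau\|\le R+2$. Then, for all $s<t$, all $G,\sigma$ and all Borel $\varphi$ with $\|\varphi\|_\infty\le1$,
\begin{equation}\label{eq:local}
|P^{G,\sigma}_{s,t}\varphi(x)-P^{G,\sigma}_{s,t}\varphi(x')|\le C_{t-s}\sigma^{-1}\|x-x'\|+\pi_R(x)+\pi_R(x'),
\end{equation}
where $\pi_R(x)=\Pb(\sup_{[s,t]}\|X^x_\tau\|>R)$. If $\sK(\tau)=\exp(C\tau^{-k})$, one can take $C_{t-s}=\exp(C'(t-s)^{-k})$.
\end{theorem}

\begin{proof}
The total variation distance between two probability measures on $H$ can be computed with Lipschitz test functions. We may therefore assume that $\varphi$ is Lipschitz, as long as the final bound does not involve $\Lip(\varphi)$.

\step{Step 1: An interpolation inequality.}
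Let $s'<t'$, and let $\psi$ be Lipschitz with $\|\psi\|_\infty\le1$. By Lemma~\ref{lem:dual}, Proposition~\ref{prop:key} applies on $[s',t']$ with $\alpha=\eps/2$ and $K=\sK(t'-s')(\eps/2)^{-p}$. Take $r=\sigma r_0$, where $C(1+K)Mr_0^\beta=\eps/2$. With $q=(p+1)(1+1/\beta)$, we obtain
\[
\sigma\Lip(Q_{s',t'}\psi)\le\big(C\sK(t'-s')/\eps\big)^{q}+\eps\,\sigma\Lip(\psi),\qquad 0<\eps\le1 .
\]
Put $N(\psi)=\max\{1,\sigma\Lip(\psi)\}$ and choose $\eps=N(\psi)^{-1/(q+1)}$. Since $\sK\ge e$,
\begin{equation}\label{eq:interp}
\log N(Q_{s',t'}\psi)\le C\log\sK(t'-s')+\theta\log N(\psi),\qquad\theta=\frac{q}{q+1}<1 .
\end{equation}
Note also that $\|Q_{s',t'}\psi\|_\infty\le1$.

\step{Step 2: Iteration.}
Let $\tau_n>0$ satisfy $\sum_{n\ge0}\tau_n=t-s$, and put $t_0=s$, $t_{n+1}=t_n+\tau_n$. Define
\[
\varphi_m=Q_{t_0,t_1}\cdots Q_{t_{m-1},t_m}P^{G,\sigma}_{t_m,t}\varphi .
\]
By the Markov property, $\varphi_m(x)$ is the expectation of $\varphi(X^x_t)$ times a product of cut-offs. This product lies in $[0,1]$, and it equals $1$ if $\sup_{[s,t]}\|X^x_\tau\|\le R$. Hence $|\varphi_m-P^{G,\sigma}_{s,t}\varphi|\le\pi_R$. On the other hand, \eqref{eq:interp} and \eqref{eq:Philip} give
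\[
\log N(\varphi_m)\le C\Sigma+\theta^m\log\big(1+C\Lip(\varphi)\big),\qquad \Sigma=\sum_{n\ge0}\theta^n\log\sK(\tau_n).
\]
Letting $m\to\infty$, we get \eqref{eq:local} with $C_{t-s}=e^{C\Sigma}$.

\step{Step 3: Choice of the times.}
Let $\vartheta=\theta^{-1/2}>1$ and $\tau_n^*=\Leb\{\tau\in(0,T]:\log\sK(\tau)>\vartheta^n\}$. Then
\[
\sum_{n\ge1}\tau_n^*\le\frac1{\log\vartheta}\int_0^T\log\log\sK<\infty .
\]
Choose $n_0$ with $\sum_{n\ge n_0}\tau_n^*<t-s$, and then $\tau_n>\tau^*_{n+n_0}$ with sum $t-s$. Since $\sK$ is nonincreasing, $\log\sK(\tau_n)\le\vartheta^{n+n_0}$. Thus $\Sigma<\infty$.

If $\sK(\tau)=\exp(C\tau^{-k})$, take instead $\tau_n=(t-s)(1-b)b^n$, where $\theta<b^k<1$. Then $\Sigma\le C'(t-s)^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SF}]
Part (a) and the implication (iv)$\Rightarrow$(i) in (b) are Theorem~\ref{thm:local} with $R=\infty$. Proposition~\ref{prop:conv} with $\alpha=0$ and $\kappa=1$ gives (i)$\Rightarrow$(ii). Lemma~\ref{lem:dual} gives (ii)$\Leftrightarrow$(iii). Finally, (ii) implies (iv) with $p=0$.
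\end{proof}

\section{Optimality of the assumptions}\label{sec:sharp}

Both examples pass the noise through a smooth staircase. Its derivative is bounded below, so the linearized equation is controllable. Its values lie close to a lattice, so the noise barely changes the position of the state modulo that lattice.

Let $\zeta$ be a smooth even probability density supported in $[-1,1]$, and put $\zeta_\delta=\delta^{-1}\zeta(\cdot/\delta)$. Let $\nu_0(v)$ be the integer nearest to $v$. For $0<\delta<1/4$, set
\[
f_\delta(v)=\delta v+(1-\delta)(\nu_0*\zeta_\delta)(v).
\]
Then $f_\delta(v+1)=f_\delta(v)+1$, and
\begin{equation}\label{eq:stair}
\begin{gathered}
\delta\le f_\delta'\le C\delta^{-1},\qquad|f_\delta''|\le C\delta^{-2},\\
f_\delta(v)=k+\delta(v-k)\quad\text{if }k\in\Z\text{ and }|v-k|\le\tfrac12-\delta .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
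\step{Step 1: Scales.}
Put $\delta_n=\exp(-20^n)$ and $a_n=\frac14\Leb\{\tau\in(0,1]:\sK(\tau)\ge\delta_n^{-11}\}$. The divergence of $\int\log\log\sK$ gives $\sum a_n=\infty$. This remains true after we discard the indices with $a_n<2^{-n}$, and those with $n<n_0$ for a large $n_0$ chosen below.

Divide the remaining indices into consecutive finite sets $I_1,I_2,\dots$ with $1\le\sum_{I_j}a_n\le2$. For $n\in I_j$, put $\tau_n=a_n/\sum_{I_j}a_m$. Then
\begin{equation}\label{eq:scales}
\sum_{n\in I_j}\tau_n=1,\qquad\delta_n\le\tau_n\le\tfrac14,\qquad\sK(3\tau_n)\ge\delta_n^{-11}.
\end{equation}

\step{Step 2: The equation.}
The space $H$ is the $\ell^2$ sum of countably many copies of $\R^2$. These blocks are decoupled and are driven by independent two-dimensional Brownian motions. For block $j$, with coordinates $(u,w)$, cut $[0,1]$ into consecutive \emph{stages} of lengths $\tau_n$, $n\in I_j$, in increasing order of $n$.

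In stage $n$, write $\delta=\delta_n$, $\tau=\tau_n$ and $\ell=\delta^9$. Let $\ell^-$ be the value of $\ell$ in the preceding stage, with $\ell^-=\delta^{1/2}$ in the first stage. In all cases $\ell^-\ge\delta^{1/2}$. Define $\lambda>0$ by $e^{-\lambda\tau/3}=\ell/\ell^-\le\delta^{17/2}$. The stage consists of three phases, each of length $\tau/3$:
\[
\begin{array}{lll}
\text{I:}&du=-\lambda u\,dt+\delta^{11}dW^1,&dw=-\lambda w\,dt+\delta^{11}dW^2,\\[2pt]
\text{II:}&du=\delta^{11}dW^1,&dw=\delta\,dW^2,\\[2pt]
\text{III:}&du=3\tau^{-1}\ell f_\delta(w/\delta^3)\,dt+\delta^{11}dW^1,\quad&dw=\delta^{11}dW^2 .
\end{array}
\]
The damping in phase I defines $A(t)$, which generates a strongly continuous family of contractions. The operator $B(t)$ is Hilbert--Schmidt uniformly in $t$, so (H2) follows by factorization \cite[Section 5]{DPZ}. The drift in phase III defines $F$, with $F(t,0)=0$. By \eqref{eq:stair} and $\tau\ge\delta$, its first derivative in $w$ lies in $[3\tau^{-1}\delta^7,C\delta^4]$, and its second derivative is bounded by $C$. Thus (H1)--(H3) hold with $\varpi(r)=Cr$.

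\step{Step 3: Null controllability.}
It suffices to treat one block, with constants independent of the block. Let $|y|=1$. Without control, the solution of \eqref{eq:lin} is bounded by $C$.

Suppose first that $[s,t]$ contains two consecutive stages. After phase I of the first, $|u|+|w|\le C\delta^{17/2}$. Without control, phase III adds $\bar cw$ to $u$, where $\bar c\ge\delta^7$ depends on $\xi$. During phase II, steer $w$ to $-u/\bar c$, which is $O(\delta^{3/2})$. This costs at most $C\delta^{3/2}/(\delta\sqrt\tau)\le C$, and it gives $u=0$ at the end of the stage. In the next stage, with its own value of $\delta$, phase I leaves $u=0$ and $|w|\le C\delta^{17/2}$. We steer $w$ to $0$ in phase II, again at cost at most $C$.

Otherwise $[s,t]$ is covered by at most three stages. One of them meets $[s,t]$ in an interval $J$ of length at least $(t-s)/3$, so $t-s\le3\tau$. On $J$ we have $\|B^{-1}\|\le\delta^{-11}$. Let $Y^0$ be the uncontrolled solution. The control $h=-|J|^{-1}\mathbf 1_JB^{-1}Y^0$ brings the state to $0$ at the end of $J$. By \eqref{eq:scales}, its cost is at most
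\[
C\delta^{-11}|J|^{-1/2}\le C(t-s)^{-1/2}\sK(t-s).
\]

\step{Step 4: Failure of the strong Feller property.}
Let $u^-$ and $u^+$ be the values of $u$ at the two ends of a stage. Then
\[
\frac{u^+}{\ell}=\frac{u^-}{\ell^-}+\frac3\tau\int_{\rm III}f_\delta(w_t/\delta^3)\,dt+\mathcal N,
\]
where $\mathcal N$ is centered Gaussian with variance at most $\delta^4$. Given the past up to the start of phase II, the value of $w/\delta^3$ at the start of phase III is Gaussian with variance $\tau/(3\delta^4)\ge1$. It therefore lies within $2\delta$ of $\Z+\frac12$ with probability at most $C\delta$. During phase III it moves by $\delta^8$ times a Brownian increment.

Outside an event of probability $C\delta$, the process $w_t/\delta^3$ thus stays within $\frac12-\delta$ of a single integer throughout phase III, and $|\mathcal N|\le\delta$. By \eqref{eq:stair}, we then have
\[
\dist(u^+/\ell-u^-/\ell^-,\Z)\le2\delta .
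\]
Let $\ell_j^{\rm in}$ be the first value of $\ell^-$ in block $j$, and $\ell_j^{\rm out}$ the last value of $\ell$. Put $e_j=\sum_{I_j}\delta_n$. Summing over the stages gives, for every initial state,
\[
\Pb\Big(\dist\big(u^{(j)}_1/\ell_j^{\rm out}-u^{(j)}_0/\ell_j^{\rm in},\Z\big)>2e_j\Big)\le Ce_j .
\]
Choose $n_0$ so that $(C+2)\sum_je_j\le1/8$. Let $\Gamma$ be the set of states for which $\dist(u^{(j)}/\ell_j^{\rm out},\Z)>1/4$ for some $j$. Let $x_j$ be the state whose only nonzero coordinate is $u^{(j)}=\ell_j^{\rm in}/2$. Then $x_j\to0$, whereas $P_{0,1}\mathbf 1_\Gamma(0)\le1/8$ and $P_{0,1}\mathbf 1_\Gamma(x_j)\ge7/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
By \eqref{eq:stair}, we can fix $\delta$ so small that $c_\delta=\int_0^1\cos(2\pi f_\delta(v))dv>1/2$. Put $f=f_\delta$ on $(-\infty,1]$, and $f(w)=2^{-j}f_\delta(2^jw)$ on $[j^2,(j+1)^2]$ for $j\ge1$. Near each integer $k$ we have $f(w)=k+\delta(w-k)$. Hence $f$ is smooth and $\delta\le f'\le C/\delta$. Consider
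\[
(du,dw)=(0,dW)\text{ on }[0,1],\qquad(f(w)dt,0)\text{ on }[1,2],\qquad(u\,dt,dW)\text{ on }[2,3].
\]
Along any path, the linearized flow on $[1,2]$ adds $\bar cw$ to $u$, with $\bar c\ge\delta$. Steering $w$ to $-u/\bar c$ on $[0,1]$, and then to $0$ on $[2,3]$, gives a null control of cost at most $C/\delta$.

For the stochastic equation, $u_3=e(u_0+f(w_0+W_1))$. Let $\varphi_j(u,w)=\frac{e}{2\pi2^j}\sin(2\pi2^ju/e)$. Then $\|\nabla\varphi_j\|_\infty=1$ and $\|\varphi_j\|_\infty\to0$. However,
\[
\partial_uP_{0,3}\varphi_j(0,j^2+j)=e\,\E\cos\big(2\pi2^jf(j^2+j+W_1)\big)\longrightarrow ec_\delta>1 .
\]
Indeed, $\Pb(|W_1|\le j)\to1$, and $2^jW_1$ becomes uniform modulo $1$. This rules out \eqref{eq:AR} with $\alpha\le1$.
\end{proof}

\section{The semilinear heat equation with localized noise}\label{sec:heat}

Let $D\subset\R^d$, $d\ge1$, be a bounded smooth domain, and let $\omega\subset D$ be a nonempty smooth subdomain. Let $\{\psi_j\}$ be an orthonormal eigenbasis of the Dirichlet or Neumann Laplacian on $\omega$, extended by zero, with nondecreasing eigenvalues $\lambda_j$. For independent Brownian motions $W^j$, consider
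\begin{equation}\label{eq:heat}
\partial_tu-\Delta u=f(u)+\sum_{j\ge1}b_j\psi_j\dot W^j,\qquad u|_{\partial D}=0 .
\end{equation}
We assume that, for some $c,m>0$,
\begin{equation}\label{eq:b}
\sum_jb_j^2<\infty,\qquad|b_j|\ge cj^{-m}\quad\text{for all }j .
\end{equation}

\begin{theorem}\label{thm:heat}
Let $f\in C^1(\R)$ have a bounded and H\"older continuous derivative, and assume \eqref{eq:b}. Then the Markov semigroup of \eqref{eq:heat} on $L^2(D)$ satisfies $\Lip(P_t\varphi)\le e^{C/t}\|\varphi\|_\infty$ for all $t\in(0,1]$ and all bounded Borel $\varphi$.
\end{theorem}

We use the following observability inequality \cite[Theorem 1.2]{FCZ}.

\begin{lemma}\label{lem:FCZ}
Let $0<T\le1$ and $\|a\|_{L^\infty((0,T)\times D)}\le R$. Every solution of $-\partial_tz-\Delta z=az$, $z|_{\partial D}=0$, with $z(T)\in L^2(D)$, satisfies $\|z(0)\|_{L^2(D)}\le e^{C/T}\|z\|_{L^2((0,T)\times\omega)}$, where $C=C(D,\omega,R)$.
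\end{lemma}

Let $U=\ell^2$ and $Bh=\sum_jb_jh_j\psi_j$, so that $B^*v=(b_j\langle v,\psi_j\rangle_{L^2(\omega)})_j$. As in \cite[Proposition 6.3]{LX}, we pass from $L^2(\omega)$ to $B^*$ by truncation.

\begin{lemma}\label{lem:noise}
Under \eqref{eq:b}, for all $v\in H^1(\omega)$ and $\eps\in(0,1]$,
\[
\|v\|_{L^2(\omega)}\le C\eps^{-4dm}\|B^*v\|_{\ell^2}+\eps\|v\|_{H^1(\omega)} .
\]
\end{lemma}

\begin{proof}
For either boundary condition, the domain of $(-\Delta_\omega)^{1/8}$ is $H^{1/4}(\omega)$. Hence $\sum_j\lambda_j^{1/4}\langle v,\psi_j\rangle^2\le C\|v\|_{H^1(\omega)}^2$. Splitting the expansion of $v$ at $j=N$ and using Weyl's law, we get
\[
\|v\|_{L^2(\omega)}\le CN^m\|B^*v\|_{\ell^2}+CN^{-1/(4d)}\|v\|_{H^1(\omega)} .
\]
Take $N$ of order $\eps^{-4d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Take $H=H_-=L^2(D)$ and $V=D((-\Delta)^{1/4})$. Then (H1) holds with $\gamma_1=0$, $\gamma_2=1/4$, and (H2) holds because $B$ is Hilbert--Schmidt. The map $F(u)=f(u)$ has the bounded G\^ateaux derivative $v\mapsto f'(u)v$.

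Choose $q\in(2,\infty)$ with $V\subset L^q(D)$, and define $q_1$ by $1/q+1/q_1=1/2$. Choose $\beta\le2/q_1$ such that $f'$ is $\beta$-H\"older. Then
\[
\|(f'(u+w)-f'(u))v\|_{L^2}\le C\big\||w|^\beta\big\|_{L^{q_1}}\|v\|_{L^q}\le C\|w\|_{L^2}^\beta\|v\|_V .
\]
So (H3) holds and $\nabla F$ is H\"older.

The adjoint of \eqref{eq:lin} has the potential $a=f'(\xi)$, which is bounded uniformly in $\xi$. The energy estimate gives $\|z\|_{L^2(s,t;H^1)}\le C\|z(t)\|$. By Lemmas~\ref{lem:FCZ} and \ref{lem:noise},
\[
\|z(s)\|\le e^{C/(t-s)}\big(\eps^{-4dm}\|B^*z\|_{L^2(s,t;\ell^2)}+\eps\|z(t)\|\big).
\]
Replacing $\eps$ by $\eps e^{-C/(t-s)}$ gives statement (iv) of Theorem~\ref{thm:SF}(b) with $k=1$.
\end{proof}

\section{The Navier--Stokes equation with localized noise}\label{sec:NS}

Let $D\subset\R^2$ be bounded, smooth and simply connected, let $\omega\Subset D$ be a nonempty smooth subdomain, and let $\nu>0$. Now $\{\psi_j\}$ is an orthonormal eigenbasis of the Dirichlet Laplacian on $L^2(\omega;\R^2)$, extended by zero. Consider
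\begin{equation}\label{eq:NS}
\begin{cases}
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=\sum_{j\ge1}b_j\psi_j\dot W^j,\quad\dvg u=0&\text{in }D,\\
u\cdot n=0,\quad\curl u=0&\text{on }\partial D .
\end{cases}
\end{equation}
Let $\cH$ be the space of divergence-free fields in $L^2(D;\R^2)$ tangent to $\partial D$, and let $\Pi$ be the Leray projection. In this section $\|\cdot\|$ is the $L^2$ norm. We write $\|\mu-\mu'\|_{\rm TV}=\sup_{|\varphi|\le1}\int\varphi\,d(\mu-\mu')$.

\begin{theorem}\label{thm:NS}
Assume \eqref{eq:b} and $\sum_j\lambda_jb_j^2<\infty$; for example, take $b_j=j^{-2}$. For every $t>0$, the map $x\mapsto P_t(x,\cdot)$ is continuous on $\cH$ in total variation. Moreover, \eqref{eq:NS} has a unique invariant probability measure $\mu$, and there are $C,c>0$ such that
\[
\|P_t(x,\cdot)-\mu\|_{\rm TV}\le Ce^{-ct}(1+\|x\|^2),\qquad x\in\cH,\ t\ge0 .
\]
\end{theorem}

Let $A_0$ be the Stokes operator associated with the form $\|\curl u\|^2$ on $\cH\cap H^1$. Put $\cH^\varrho=D(A_0^{\varrho/2})$, with norm $\|\cdot\|_\varrho$. We use the standard facts that $\cH^1=\cH\cap H^1$, that $\|u\|_1=\|\curl u\|$ is equivalent to the $H^1$ norm, and that $\cH^\varrho\subset H^\varrho$ for $0\le\varrho\le2$. In particular, $\cH^{3/2}\subset L^\infty\cap W^{1,4}$.

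The operator $Bh=\sum_jb_jh_j\Pi\psi_j$ is Hilbert--Schmidt from $\ell^2$ to $\cH^1$. By factorization, the stochastic convolution $Z$ belongs to $L^2(\Omega;C([0,T];\cH^{7/4}))$. The classical two-dimensional theory \cite{Lions}, applied to $v=u-Z$, gives a unique global weak solution. It defines a Markov process and depends continuously on $u_0\in\cH$, pathwise.

\begin{lemma}\label{lem:apriori}
For $0<t_0<t_1$, the quantity $\sup_{[t_0,t_1]}\|u\|_{7/4}$ is bounded in terms of $t_0$, $t_1$ and upper bounds for $\|u_0\|$ and $\sup_{[0,t_1]}\|Z\|_{7/4}$.
\end{lemma}

\begin{proof}
Since $-\int(u\cdot\nabla)u\cdot v=\int(u\cdot\nabla)v\cdot Z$, we have
\begin{equation}\label{eq:energy}
\tfrac{d}{dt}\|v\|^2+\nu\|v\|_1^2\le C\|Z\|_{7/4}^2\big(\|v\|^2+\|Z\|^2\big).
\end{equation}
This bounds $v$ in $L^\infty(\cH)\cap L^2(\cH^1)$. From now on $C$ may depend on the stated bounds. Agmon's inequality gives $\|(u\cdot\nabla)u\|\le C(1+\|v\|_2^{1/2})(1+\|v\|_1)$. Testing with $A_0v$, we get
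\[
\tfrac d{dt}\|v\|_1^2+\nu\|v\|_2^2\le C(1+\|v\|_1^2)^2 .
\]
The uniform Gronwall lemma bounds $v$ in $L^\infty(\cH^1)\cap L^2(\cH^2)$ on $[t_0/2,t_1]$. On that interval, $\|(u\cdot\nabla)u\|\le C(1+\|v\|_{7/4})$. Duhamel's formula gives
\[
\|v(t)\|_{7/4}\le C(t-t_0/2)^{-3/8}+C\int_{t_0/2}^t(t-\tau)^{-7/8}\big(1+\|v(\tau)\|_{7/4}\big)d\tau ,
\]
and the singular Gronwall lemma concludes the proof.
\end{proof}

The adjoint of the equation linearized along $\xi\in C([0,T];\cH^{3/2})$ is
\begin{equation}\label{eq:adj}
-\partial_tz+\nu A_0z=\Pi\mathcal G,\qquad\mathcal G=(\nabla z+\nabla z^{\rm T})\xi .
\end{equation}
The path $\xi$ has no time derivative, so we need an observability inequality that uses only $\|\xi\|_{L^\infty}$. We combine a parabolic estimate for the vorticity with an elliptic estimate for the velocity, in the spirit of \cite{IPY}.

Fix an open set $\omega_0\Subset\omega$. By \cite{FI}, there is $\eta\in C^2(\overline D)$ with $\eta>0$ in $D$, $\eta=0$ on $\partial D$ and $\nabla\eta\ne0$ on $\overline D\setminus\omega_0$. Put $\phi=e^{\lambda\eta}$ and $\Lambda=e^{2\lambda\|\eta\|_\infty}$.

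\begin{lemma}\label{lem:carl}
There is $C_0=C_0(D,\omega,\eta)\ge1$ such that the following hold for all $\lambda\ge C_0$.

{\rm(a) (\cite{IY}; \cite[Lemma 2.1]{FCG}.)} Let $T>0$ and $a\ge C_0\Lambda(T+T^2)$. Put $\tau(t)=a/(t(T-t))$ and $\Theta=e^{2\tau(\phi-\Lambda)}$. Let $w$ be a weak solution of $-\partial_tw-\Delta w=\dvg g$, $w|_{\partial D}=0$, with $g\in L^2((0,T)\times D)$ and $w(T)\in L^2(D)$. Then
\[
\lambda^2\int_0^T\!\!\int_D\Theta(\tau\phi)^3w^2\le C_0\int_0^T\!\!\int_D\Theta(\tau\phi)^2|g|^2+C_0\lambda^2\int_0^T\!\!\int_\omega\Theta(\tau\phi)^3w^2 .
\]

{\rm(b) (\cite{IP}.)} Let $\tau\ge C_0$, and let $y\in H^1(D)$ satisfy $\Delta y=f+\dvg g$ with $f,g\in L^2(D)$. Put $\mathcal E(y)=e^{2\tau\phi}(|\nabla y|^2+\tau^2\lambda^2\phi^2y^2)$. Then
\[
\int_D\mathcal E(y)\le C_0\Big(\tau^{1/2}e^{2\tau}\|y\|^2_{H^{1/2}(\partial D)}+\int_De^{2\tau\phi}\Big(\frac{f^2}{\tau\lambda^2\phi}+\tau\phi|g|^2\Big)+\int_\omega\mathcal E(y)\Big).
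\]
\end{lemma}

\begin{proposition}\label{prop:oseen}
Let $R>0$. There are $C,p>0$ such that, if $0<T\le1$ and $\sup_t\|\xi_t\|_{3/2}\le R$, every solution of \eqref{eq:adj} with $z(T)\in\cH$ satisfies
\[
\|z(0)\|\le e^{C/T}\eps^{-p}\|B^*z\|_{L^2(0,T;\ell^2)}+\eps\|z(T)\|,\qquad0<\eps\le1 .
\]
Here $B^*$ is the adjoint with respect to the $L^2$ inner product.
\end{proposition}

\begin{proof}
Rescaling time, we may assume $\nu=1$ and that $T$ stays in a bounded range. Since $|\mathcal G|\le CR|\nabla z|$, energy estimates give
\begin{equation}\label{eq:adjenergy}
\|z(0)\|\le C\|z(t)\|\quad(0\le t\le T),\qquad\|z\|_{L^2(0,T/2;H^2)}\le CT^{-1/2}\|z(T)\| .
\end{equation}

\step{Step 1: A weighted Biot--Savart estimate.}
Let $z\in\cH^1$ and $w=\curl z$, so that $\Delta z=\nabla^\perp w$. Then
\[
\Delta(\phi z)=\nabla^\perp(\phi w)+f,\qquad|f|\le C\big(\lambda\phi|\nabla z|+\lambda^2\phi|z|\big).
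\]
Apply Lemma~\ref{lem:carl}(b) to the components of $\phi z$. For $\tau$ larger than a constant independent of $\lambda$, the left side controls $\int_De^{2\tau\phi}(\phi^2|\nabla z|^2+\tau^2\lambda^2\phi^4|z|^2)$, and this absorbs the term in $f$. Since $\phi=1$ on $\partial D$ and $\phi\ge1$ in $D$, the boundary term is at most
\[
C\tau^{1/2}e^{2\tau}\|w\|^2\le C\tau\int_De^{2\tau\phi}\phi^3w^2 .
\]
Multiplying by $\tau^2e^{-2\tau\Lambda}$, we obtain, with $C$ independent of $\lambda$ and $\tau$,
\begin{equation}\label{eq:BS}
\int_D\Theta(\tau\phi)^2|\nabla z|^2\le C\int_D\Theta(\tau\phi)^3w^2+C\lambda^2\int_\omega\Theta(\tau\phi)^4\big(|z|^2+|\nabla z|^2\big).
\end{equation}

\step{Step 2: Observation in $H^1(\omega)$.}
Suppose that $z(T)\in\cH^1$. Testing \eqref{eq:adj} with $\nabla^\perp\psi$, $\psi\in H^1_0(D)$, shows that $w=\curl z$ is a weak solution of
\[
-\partial_tw-\Delta w=\curl\mathcal G,\qquad w|_{\partial D}=0 .
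\]
Apply Lemma~\ref{lem:carl}(a) with $a=C_1\Lambda T$, where $C_1$ is so large that \eqref{eq:BS} holds with $\tau=\tau(t)$ for every $t$. Bound the source term by $|\mathcal G|\le CR|\nabla z|$ and \eqref{eq:BS}. Now fix $\lambda$ with $\lambda^2\ge C(1+R^2)$, so that the global term in $w$ is absorbed. This gives
\[
\int_0^T\!\!\int_D\Theta(\tau\phi)^3w^2\le C\int_0^T\!\!\int_\omega\Theta(\tau\phi)^4\big(|z|^2+|\nabla z|^2\big).
\]
The weight on the right is bounded. The weight on the left is at least $e^{-C/T}$ for $t\in(T/4,3T/4)$. Since $\|z\|\le C\|w\|$, the first bound in \eqref{eq:adjenergy} yields
\[
\|z(0)\|\le e^{C/T}\|z\|_{L^2(0,T;H^1(\omega))}.
\]

\step{Step 3: Observation through $B^*$.}
For general $z(T)\in\cH$, apply Step 2 on $(0,T/2)$. Combine the interpolation inequality $\|v\|_{H^1(\omega)}\le C\eps^{-1}\|v\|_{L^2(\omega)}+\eps\|v\|_{H^2(\omega)}$ with Lemma~\ref{lem:noise}, whose proof also applies to vector fields, used with $\eps^2$. We get
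\[
\|v\|_{H^1(\omega)}\le C\eps^{-p}\|B^*v\|_{\ell^2}+C\eps\|v\|_{H^2(\omega)},\qquad p=16m+1 .
\]
Use the second bound in \eqref{eq:adjenergy}, and replace $\eps$ by $\eps e^{-C'/T}$ with $C'$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NS}]
\step{Step 1: The truncated equation.}
We use a cut-off as in \cite{FM}. Take $V=H=\cH^{3/2}$, $H_-=\cH$, $A=-\nu A_0$ and $T=1$. Then (H1) and (H2) hold with $\gamma_1=3/4$ and $\gamma_2=0$. Fix $R>0$ and set
\[
F(u)=-\kappa(\|u\|_{3/2}^2)\,\Pi(u\cdot\nabla)u ,
\]
where $\kappa$ is smooth, compactly supported and equal to $1$ on $[0,(R+3)^2]$. The map $F\colon H\to H_-$ has bounded first and second derivatives. So (H3) holds with $\varpi(r)=Cr$.

Let $\sup_\tau\|\xi_\tau\|_{3/2}\le R+2$. Then \eqref{eq:lin} is the linearized Navier--Stokes equation. Put $s'=(s+t)/2$. By Proposition~\ref{prop:oseen} and the duality of Lemma~\ref{lem:dual} in $\cH$, there is a control on $[s,s']$ with
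\[
\|h\|_{L^2}\le e^{C/(t-s)}\eps^{-p}\|y\|,\qquad\|Y_{s'}\|\le\eps\|y\| .
\]
Take $h=0$ on $[s',t]$. The operator $\nabla F(\xi_\tau)$ is bounded from $\cH^1$ to $\cH$, because $\xi_\tau\in L^\infty\cap W^{1,4}$. Duhamel's formula and Gronwall's lemma give $\|Y_\tau\|_1\le C(\tau-s')^{-1/2}\|Y_{s'}\|$. A second use of Duhamel's formula gives $\|Y_t\|_{3/2}\le C(t-s)^{-3/4}\|Y_{s'}\|$. After rescaling $\eps$ and applying Lemma~\ref{lem:dual} in $H$, we obtain \eqref{eq:poly} with $\sK(\tau)=e^{C/\tau}$.

Theorem~\ref{thm:local} therefore applies. The truncated and true solutions agree until their $H$-norm exceeds $R$. Hence, for $t\le1$ and $x,x'\in H$, the true transition function satisfies
\begin{equation}\label{eq:NSloc}
\|P_t(x,\cdot)-P_t(x',\cdot)\|_{\rm TV}\le C_{R,t}\|x-x'\|_{3/2}+3\pi_R(x)+3\pi_R(x'),
\end{equation}
where $\pi_R(x)=\Pb(\sup_{[0,t]}\|u^x\|_{3/2}>R)$.

\step{Step 2: Continuity in total variation.}
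Let $x_n\to x$ in $\cH$ and $0<t\le1$. Almost surely, $u^{x_n}(t)\to u^x(t)$ in $\cH$. By Lemma~\ref{lem:apriori} and interpolation, the convergence also holds in $\cH^{3/2}$. The Markov property and \eqref{eq:NSloc} give
\[
\limsup_n\|P_{2t}(x_n,\cdot)-P_{2t}(x,\cdot)\|_{\rm TV}\le6\sup_{x'\in\{x,x_1,x_2,\dots\}}\Pb\Big(\sup_{[t,2t]}\|u^{x'}\|_{3/2}>R\Big).
\]
By Lemma~\ref{lem:apriori}, the right side tends to $0$ as $R\to\infty$. Larger times follow from the semigroup property.

\step{Step 3: Mixing.}
It\^o's formula gives $\E\|u^x(t)\|^2\le e^{-ct}\|x\|^2+C$. By Harris' theorem in the form \cite[Theorem 1.5]{HMS}, it remains to prove that balls of $\cH$ are small. That is, for each ball we need a time $t$ at which $\|P_t(x,\cdot)-P_t(x',\cdot)\|_{\rm TV}$ is bounded away from $2$, uniformly in $x,x'$ in the ball.

By Step 2, there is $\delta>0$ such that $\|P_1(y,\cdot)-P_1(0,\cdot)\|_{\rm TV}\le1/2$ whenever $\|y\|\le\delta$. By \eqref{eq:energy} and the Poincar\'e inequality, there are $t_1,\delta_1>0$ such that $\|u^x(t_1)\|\le\delta$ for all $x$ in the ball, on the event $\{\sup_{[0,t_1]}\|Z\|_{7/4}\le\delta_1\}$. This event has some probability $p_0>0$, since $Z$ is a centered Gaussian variable in a separable Banach space.

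Each $P_{t_1}(x,\cdot)$ thus dominates $p_0$ times a probability measure supported in $\{\|y\|\le\delta\}$. Consequently,
\[
\|P_{t_1+1}(x,\cdot)-P_{t_1+1}(x',\cdot)\|_{\rm TV}\le p_0+2(1-p_0)=2-p_0
\]
for all $x,x'$ in the ball. This proves the theorem.
\end{proof}

\end{document}
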